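\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb,esint}
\usepackage[left=2.7cm,right=2.7cm,top=2.8cm,bottom=2.8cm]{geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\loc}{{\rm loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Sharp existence for singular convective equations in $\R^N$]
{Strongly singular convective equations in $\R^N$:\\ a sharp existence criterion\\
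and convection up to natural growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized solutions with prescribed limit at infinity are obtained for a strongly
singular convective equation in $\R^N$, driven by a possibly non-homogeneous operator
with $p$-growth. When the convection grows at most like $|\nabla u|^{p-1}$, existence
follows from an integral condition of Wolff type, which is also necessary for radial
data. For summable weights, every growth $|\nabla u|^r$ with $r\le p$ is reached, with
no restriction on the size of the data. The main tool is a comparison in measure with
a radial barrier that need not be a super-solution.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge2$ and $1<p<+\infty$. We study the problem
\begin{equation}\label{prob}\tag{P}
\left\{
\begin{alignedat}{2}
-\Div a(\nabla u)&=f(x,u)+g(x,\nabla u)\quad&&\mbox{in }\R^N,\\
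u&>0&&\mbox{in }\R^N,
\end{alignedat}\right.
\end{equation}
where $f:\R^N\times(0,+\infty)\to[0,+\infty)$ and $g:\R^N\times\R^N\to[0,+\infty)$ are
Carath\'eodory functions. The field $a(\xi)=\alpha(|\xi|)\xi/|\xi|$ obeys hypothesis
${\rm(H_a)}$ of Section 2. Its prototype is $\alpha(t)=t^{p-1}+t^{q-1}$, $1<q\le p$, which
gives the $(p,q)$-Laplacian. We write $\jb{x}:=1+|x|$ for both vectors and numbers.

On the singular term we assume
\begin{equation}\label{hypf}\tag{${\rm H_f}$}
\begin{gathered}
\liminf_{s\to0^+}f(x,s)>0\quad\mbox{for all $x$ in a set of positive measure},\\
f(x,s)\le h(x)\Gamma(s),\qquad 0\le h\in L^1_\loc(\R^N),
\end{gathered}
\end{equation}
where $\Gamma:(0,+\infty)\to(0,+\infty)$ is non-increasing and, for some $\gamma\ge1$,
satisfies $\Gamma(s)\le s^{-\gamma}$ when $s\ge1$. The blow-up of $\Gamma$ at zero is
arbitrary. Our first hypothesis on the convection term is
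\begin{equation}\label{hypg}\tag{${\rm H_g}$}
g(x,\xi)\le\beta(|x|)\,|a(\xi)|+b(x)|\xi|^{p-1}+h_0(x),
\end{equation}
with non-negative measurable functions $\beta,b,h_0$ such that:
\begin{itemize}
\item $\beta(\rho)\le\Lambda/\jb{\rho}$ for some $\Lambda\ge0$;
\item $\sum_{j\ge0}b_j<+\infty$, where
$b_j:=2^{j(1-N/\sigma)}\|b\|_{L^\sigma(\{2^j\le\jb{x}<2^{j+1}\})}$ and
$\sigma>\max\{N,p\}$;
\item $h_0\in L^{\eta_0}_\loc(\R^N)$, with $\eta_0=(p^*)'$ if $p<N$ and $\eta_0>1$ otherwise.
\end{itemize}
Here $p^*:=Np/(N-p)$. Setting $H:=h+h_0$, the condition at infinity is
\begin{equation}\label{W}\tag{W}
\int_1^{+\infty}\alpha^{-1}\left(\rho^{1-N}\int_{B_\rho}H(y)
\exp\Big(\int_{|y|}^\rho\beta(t)\,dt\Big)dy\right)d\rho<+\infty .
\end{equation}
Solutions are understood as in Gambera and Guarnotta \cite{GG}.

\begin{defi}
A function $u\in W^{1,p}_\loc(\R^N)$ is a \emph{generalized solution} to \eqref{prob} if
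$\essinf_Ku>0$ for each compact set $K$, the function $f(\cdot,u)+g(\cdot,\nabla u)$ is
locally summable, and the equation holds in the sense of distributions.
\end{defi}

\begin{thm}\label{thmA}
Assume ${\rm(H_a)}$, \eqref{hypf}, \eqref{hypg}, and \eqref{W}. Then, for every $\ell\ge0$,
problem \eqref{prob} has a generalized solution $u\ge\ell$ such that
\begin{equation}\label{limit}
\lim_{R\to+\infty}\frac{|B_R\cap\{u>t\}|}{|B_R|}=0\qquad\forall t>\ell .
\end{equation}
If $b=0$ and $H$ is radial and locally bounded, then $u(x)\to\ell$ as $|x|\to+\infty$.
\end{thm}

No symmetry of $H$ or $b$ is needed for existence. For radial data, \eqref{W} cannot be
weakened at all.

\begin{thm}\label{thmB}
Assume ${\rm(H_a)}$. Let $0\le H\in L^1_\loc(\R^N)$ be radial and non-trivial, $\Gamma$ be
positive and non-increasing, and $\beta\ge0$ be locally bounded. If
\[
f(x,s)+g(x,\xi)\ge H(x)\Gamma(s)+\beta(|x|)|a(\xi)|
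\]
and \eqref{prob} has a generalized solution, then \eqref{W} holds.
\end{thm}

For summable weights the convection may grow faster.

\begin{thm}\label{thmC}
Assume ${\rm(H_a)}$ with $p<N$, and \eqref{hypf} with $h\in L^1(\R^N)\cap L^\eta(\R^N)$,
$\eta\ge1$. Let $g(x,\xi)\le k(x)|\xi|^r$, where either
\begin{itemize}
\item[(i)] $p-1\le r<p$, $k\in L^1(\R^N)\cap L^\theta(\R^N)$, and
\begin{equation}\label{exponents}
\frac N\theta+\frac{r-p+1}{\gamma+p-1}\Big(\frac N\eta-p\Big)_+<p-r,
\end{equation}
\item[(ii)] or $r=p$, $k\in L^\infty(\R^N)$, and $\eta\ge N/p$.
\end{itemize}
Then, for every $\ell\ge0$, problem \eqref{prob} has a generalized solution $u\ge\ell$ such
that $(u-t)_+\in\mathcal D^{1,p}_0(\R^N)$ for all $t>\ell$. In particular, \eqref{limit} holds.
\end{thm}

The closest earlier result is \cite[Theorem 1.2]{GG}. It gives one generalized solution,
with no statement on its behavior at infinity, when $p<N$, $\Gamma(s)=s^{-\gamma}$, the
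lower bound in \eqref{hypf} is uniform on a ball, $h\in L^1\cap L^\eta$ with $\eta>(p^*)'$, and
\begin{equation}\label{GGhyp}
g(x,\xi)\le k(x)|\xi|^r,\qquad k\in L^1(\R^N)\cap L^\theta(\R^N),\qquad
\frac1\theta<\frac1{(p^*)'}-\frac rp,
\end{equation}
with $0\le r<p-1$. Both $h\in L^\eta$ and $r<p-1$ turn out to be superfluous.

\begin{cor}\label{corA}
Assume ${\rm(H_a)}$ with $p<N$, \eqref{hypf} with $h\in L^1(\R^N)$, and \eqref{GGhyp} for
some $r\ge0$. Then, for every $\ell\ge0$, problem \eqref{prob} has a generalized solution
$u\ge\ell$ satisfying \eqref{limit}.
\end{cor}

For power weights we find the exact thresholds.

\begin{cor}\label{corB}
Let $1<q\le p<+\infty$, $\gamma\ge1$, $\mu,\nu\in\R$, and consider
\[
-\Delta_pu-\Delta_qu=\jb{x}^{-\mu}u^{-\gamma}+g(x,\nabla u),\quad u>0\quad\mbox{in }\R^N.
\]
\begin{itemize}
\item[(i)] If $g=\kappa\jb{x}^{-1}(|\xi|^{p-1}+|\xi|^{q-1})$ with $\kappa\ge0$, a generalized
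solution exists if and only if $\mu>q$ and $\kappa<N-q$.
\item[(ii)] If $g=\jb{x}^{-\nu}|\xi|^r$ with $0\le r<q-1$, a generalized solution exists if
and only if $q<N$, $\mu>q$, and $\nu>q-r$.
\end{itemize}
\end{cor}

In case (ii), \cite{GG} requires $p<N$, $\mu>N$, and $\nu>N$. It does not cover case (i)
for any $\kappa>0$.

Let us outline the proofs. As in \cite{GG}, we solve regularized problems on balls $B_n$
and bound their solutions $u_n$ from below on compact sets. The difference lies in the
upper bound. From \eqref{W} we build a radial function $\Psi$ vanishing at infinity. Since
$H$ is merely locally summable, $\Psi$ is in general not a super-solution. However, it has
a surplus $S$ which dominates the data \emph{on average} over each ball
$B_{\epsilon\jb{x}}(x)$. Two estimates then feed each other. If the flux of
$(u_n-\Psi-t)_+$ is small on all these balls, the surplus forces $\{u_n>\Psi+t\}$ to have
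small density. If the density is small, Lemma \ref{flux} improves the bound on the flux.
Lowering $t$ continuously from $+\infty$ gives an estimate independent of $n$
(Lemma \ref{key}). Theorem \ref{thmB} follows by comparison on annuli. In
Theorem \ref{thmC}, the decay of $f(x,\cdot)$ makes the data small on high super-level
sets, and this replaces a smallness assumption.

Three features distinguish these results:
\begin{itemize}
\item in Theorem \ref{thmA} the weights need neither be summable nor have a radial
majorant, and $p\ge N$ is allowed;
\item the effect of the drift $\beta$ on solvability is identified exactly;
\item in Theorem \ref{thmC} the convection is not dominated by the principal part, and yet
the data can be arbitrarily large.
\end{itemize}

We refer to the survey \cite{GLM} for singular problems in $\R^N$. Ground states with
convection are classically obtained from pointwise radial majorants of the weights; see
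\cite{GR,XZ} for the Laplacian with sub-linear gradient terms. After \cite{GG}, decaying
solutions were found in \cite{GG2} for $\Phi$-Laplacian systems without convection, and in
\cite{BG} for the $p$-Laplacian with a critical term, a small parameter, and convection of
order less than $p-1$. Both papers concern weak singularities and weights in
$L^1\cap L^\infty$. Systems and critical terms are not considered here. In bounded domains,
the sufficiency of $h\in L^1$ for $\gamma\ge1$ goes back to \cite{BO}.

When $\beta=0$, condition \eqref{W} says that the Wolff potential of $H$ has a finite tail.
This is the known solvability criterion for $-\Delta_pu=H$ among non-negative
$p$-super-harmonic functions \cite{KM,PV}; potential estimates for non-homogeneous
operators are in \cite{CGZ}. We are not aware of a previous version for \eqref{prob}, and
our proof does not use potential estimates. Lemma \ref{flux} is a local variant of the
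level-set estimates of \cite{T,B6}.

For data independent of $u$, gradient sources of order $r>p-1$ generally require a size
condition; see \cite{GMP}. From that paper we borrow the idea of a continuity argument with
respect to the truncation level. We also use the slicing method of \cite{BoMa} for $r=p-1$,
and exponential test functions as in \cite{BMP}. Singular ground states for the Laplacian
with an autonomous quadratic gradient term are studied in \cite{MS}. We do not claim that
\eqref{exponents} is optimal, nor that \eqref{W} is necessary for non-radial $H$.

A known inequality for the field $a$ is proved in the Appendix, for completeness.

\section{Preliminaries}

We write $B_R(x)$ for open balls, $B_R:=B_R(0)$, $|U|$ for the measure of a set $U$,
$\chi_U$ for its characteristic function, and $\fint_U$ for averages. For $p<N$, we set
$\mathcal D^{1,p}_0(\R^N):=\{u\in L^{p^*}(\R^N):|\nabla u|\in L^p(\R^N)\}$. Radial functions
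are identified with their profiles. The letter $c$ denotes positive constants depending
only on $N$, the constants in ${\rm(H_a)}$, $\Lambda$, $\sigma$, and $\sum b_j$. Constants
$C$ may depend on all the data and on the parameters fixed at that point, but never on $n$.

As in \cite{GG}, except that $p<N$ is not imposed, we suppose $a(\xi)=a_0(|\xi|)\xi$, where
$a_0:(0,+\infty)\to(0,+\infty)$ is of class $C^1$ and, for all $t>0$,
\begin{equation}\tag{${\rm H_a}$}
mt^{p-1}\le\alpha(t):=ta_0(t)\le M(t^{p-1}+1),\qquad
-1<i_a\le\frac{ta_0'(t)}{a_0(t)}\le s_a<+\infty,
\end{equation}
with $m,M>0$. Then $a$ is strictly monotone, $a(\xi)\cdot\xi\ge m|\xi|^p$, and $\alpha$ is
an increasing homeomorphism of $[0,+\infty)$ such that
\begin{equation}\label{doubling}
\alpha^{-1}(\lambda t)\le\lambda^{1/(i_a+1)}\alpha^{-1}(t)\qquad\forall\lambda\ge1,\ t\ge0 .
\end{equation}
Following \cite{DE}, for $G>0$ we introduce the shifted function
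\[
\alpha_G(t):=ta_0(G+t)=\frac{t}{G+t}\,\alpha(G+t),\qquad t\ge0.
\]
It is increasing, and $\alpha_G(t)\ge\alpha(t)/2$ for $t\ge G$. Hence
\begin{equation}\label{coerc}
t^p\le G^p+\tfrac2m\,\alpha_G(t)t\qquad\forall t\ge0 .
\end{equation}
If $G/L\le|\xi|\le LG$ and $\zeta\in\R^N$, then (see the Appendix)
\begin{equation}\label{shift}
(a(\xi+\zeta)-a(\xi))\cdot\zeta\ge c_L^{-1}\alpha_G(|\zeta|)|\zeta|,\qquad
|a(\xi+\zeta)-a(\xi)|\le c_L\,\alpha_G(|\zeta|),
\end{equation}
where $c_L$ depends only on $L,i_a,s_a$.

The first tool combines the Leray--Lions theorem \cite{LL}, Lieberman's regularity theory
\cite{L}, and the strong maximum principle \cite[Theorem 1.1.1]{PS}; cf.\ \cite[Section 2]{GG}.

\begin{prop}\label{dirichlet}
Let $B$ be a ball and $F:B\times\R\times\R^N\to[0,+\infty)$ be a bounded Carath\'eodory
function. Then $-\Div a(\nabla z)=F(x,z,\nabla z)$ has a weak solution
$z\in W^{1,p}_0(B)\cap C^1(\overline B)$, and either $z\equiv0$ or $z>0$ in $B$.
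\end{prop}

The second one is a special case of \cite[Theorem 2.1]{BM}.

\begin{prop}\label{BMprop}
Let $u_n\rightharpoonup u$ in $W^{1,p}(B)$ and $-\Div a(\nabla u_n)=F_n$ in the ball $B$,
where $\{F_n\}\subseteq L^\infty(B)$ is bounded in $L^1(B)$. Then $\nabla u_n\to\nabla u$
a.e.\ in $B$, along a subsequence.
\end{prop}

We now prove the flux estimate. Its constants do not depend on $G$ or $R$.

\begin{lemma}\label{flux}
Let $Q$ be a ball of radius $R$, $G>0$, and $\cM\ge0$. Suppose that $0\le z\in W^{1,p}(Q)$,
$|\{z>0\}|\le|Q|/2$, and
\[
\int_{\{t<z<t'\}}\alpha_G(|\nabla z|)|\nabla z|\le\cM(t'-t)\qquad\mbox{for all }0\le t<t'.
\]
Put $D:=\{\nabla z\neq0\}$. Then, for any $0\le b\in L^\sigma(Q)$ with $\sigma>\max\{N,p\}$,
\begin{align}
\int_Q\alpha_G(|\nabla z|)&\le c\,\cM|D|^{1/N},\label{flux1}\\
\int_Qb|\nabla z|^{p-1}&\le c\big(\cM+\alpha(G)R^{N-1}\big)R^{1-N/\sigma}\|b\|_{L^\sigma(Q)}.
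\label{flux2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $|D|>0$. As $\nabla z=0$ a.e.\ on each level set, the function
$t\mapsto|D\cap\{z>t\}|$ is continuous. So there are $0=t_0<t_1<\dots$ with
$|D\cap\{z>t_j\}|=2^{-j}|D|$. The sets $D_j:=D\cap\{t_{j-1}<z<t_j\}$, $j\ge1$, have measure
$2^{-j}|D|$ and cover almost all of $D$.

The function $\min\{(z-t_{j-1})_+,t_j-t_{j-1}\}$ vanishes on at least half of $Q$, and equals
$t_j-t_{j-1}$ on a set of measure at least $|D_j|$. The Sobolev--Poincar\'e inequality in
$W^{1,1}(Q)$ gives $(t_j-t_{j-1})|D_j|^{1-1/N}\le c\int_{D_j}|\nabla z|$. Therefore
\begin{equation}\label{slice}
\fint_{D_j}\alpha_G(|\nabla z|)|\nabla z|\le\lambda_j\fint_{D_j}|\nabla z|,\qquad
\lambda_j:=c\,\cM|D_j|^{1/N-1}.
\end{equation}
Since $\alpha_G$ is increasing, Chebyshev's integral inequality bounds the left-hand side
from below by $\fint_{D_j}\alpha_G(|\nabla z|)\fint_{D_j}|\nabla z|$. Thus
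$\int_{D_j}\alpha_G(|\nabla z|)\le c\cM|D_j|^{1/N}$, and summation gives \eqref{flux1}.

Next, let $Y_j:=(\fint_{D_j}|\nabla z|^p)^{1/p}$. By \eqref{coerc} and \eqref{slice},
$Y_j^p\le G^p+\frac2m\lambda_jY_j$, whence
\[
Y_j^{p-1}\le c(G^{p-1}+\lambda_j)\le c\big(\alpha(G)R^{N-1}+\cM\big)|D_j|^{1/N-1}.
\]
H\"older's inequality yields
$\int_{D_j}b|\nabla z|^{p-1}\le|D_j|^{1-1/\sigma}\|b\|_{L^\sigma(Q)}Y_j^{p-1}$. Since
$\sum_j|D_j|^{1/N-1/\sigma}\le cR^{1-N/\sigma}$, we obtain \eqref{flux2}.
\end{proof}

The following consequence will serve as a comparison principle.

\begin{lemma}\label{comparison}
Let $0\le z\in W^{1,p}(\R^N)\cap L^\infty(\R^N)$ have compact support. If, for some $K>0$,
\[
\int_{\{t<z<t'\}}\alpha_1(|\nabla z|)|\nabla z|\le K(t'-t)\int_{\{z>t\}}\alpha_1(|\nabla z|)
\qquad\mbox{for all }0\le t<t',
\]
then $z=0$.
\end{lemma}

\begin{proof}
Otherwise, for $0\le t<\|z\|_\infty$ the number $\cM:=K\int_{\{z>t\}}\alpha_1(|\nabla z|)$
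is positive and finite. Applying \eqref{flux1} to $(z-t)_+$ in a large ball, we get
$1\le cK|\{z>t,\ \nabla z\ne0\}|^{1/N}$. But this measure tends to zero as
$t\nearrow\|z\|_\infty$.
\end{proof}

For $t<t'$ we will use the truncation $T_{t,t'}(s):=\min\{(s-t)_+,t'-t\}/(t'-t)$.

\section{Proof of the main results}

\subsection{Regularized problems and sub-solutions}

Here we only assume ${\rm(H_a)}$ and \eqref{hypf}. Fix $\ell\ge0$ and set
\[
F_n(x,s,\xi):=\min\big\{n,\ f(x,\max\{s,1/n\})+g(x,\xi)\big\}.
\]
Proposition \ref{dirichlet} provides a solution $u_n\in C^1(\overline B_n)$, $u_n\ge\ell$, to
\begin{equation}\label{Pn}\tag{${\rm P}_n$}
-\Div a(\nabla u)=F_n(x,u,\nabla u)\ \mbox{ in }B_n,\qquad u=\ell\ \mbox{ on }\partial B_n.
\end{equation}
We extend $u_n$ by $\ell$ outside $B_n$, obtaining a Lipschitz function. Note that
$F_n(x,s,\xi)\le h(x)\Gamma(s)+g(x,\xi)$ for $s>0$.

\begin{lemma}\label{below}
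For any $R>0$ there is $\omega_R>0$, with $\omega_R\ge\ell$, such that $u_n\ge\omega_R$ in
$B_R$ for all large $n$.
\end{lemma}

\begin{proof}
By \eqref{hypf} and countable additivity, there are $s_0\in(0,1]$ and a bounded set $U$ with
$|U|>0$ such that $f\ge s_0$ on $U\times(0,s_0]$. Hence $F_n(x,s,\xi)\ge\chi_U(x)(s_0-s)_+$
for $s\ge0$ and $n\ge1/s_0$. We may suppose $U\subseteq B_R$. Let $z$ be given by
Proposition \ref{dirichlet} in $B_{R+1}$ with $F=\chi_U(x)(s_0-s_+)_+$. Zero is not a
solution, so $z>0$. For large $n$, testing both equations with $(z-u_n)_+$ gives
\[
\int_{\{z>u_n\}}(a(\nabla z)-a(\nabla u_n))\cdot\nabla(z-u_n)
\le\int_U[(s_0-z)_+-(s_0-u_n)_+](z-u_n)_+\le0 .
\]
Thus $u_n\ge z$, and $\omega_R:=\max\{\ell,\min_{\overline B_R}z\}$ works.
\end{proof}

\begin{lemma}\label{limitlemma}
Let $\{u_n\}$ be bounded in $W^{1,p}_\loc(\R^N)$ and $\{g(\cdot,\nabla u_n)\}$ be bounded in
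$L^1_\loc(\R^N)$. Then, along a subsequence, $u_n\rightharpoonup u$ in $W^{1,p}_\loc(\R^N)$
and $(u_n,\nabla u_n)\to(u,\nabla u)$ a.e. If $\{g(\cdot,\nabla u_n)\}$ is locally
equi-integrable along this subsequence, then $u$ is a generalized solution to \eqref{prob}
and $u\ge\ell$.
\end{lemma}

\begin{proof}
In $B_R$ we have $0\le F_n(\cdot,u_n,\nabla u_n)\le\Gamma(\omega_R)h+g(\cdot,\nabla u_n)$ for
large $n$. The convergences follow from Rellich's theorem, Proposition \ref{BMprop}, and a
diagonal argument. They imply $u\ge\omega_R$ in $B_R$,
$a(\nabla u_n)\rightharpoonup a(\nabla u)$ in $L^{p'}(B_R)$, and
$F_n(\cdot,u_n,\nabla u_n)\to f(\cdot,u)+g(\cdot,\nabla u)$ a.e. Under equi-integrability the
last convergence holds in $L^1(B_R)$ by Vitali's theorem, so we can pass to the limit in
\eqref{Pn}.
\end{proof}

\subsection{A barrier for regularized problems}

In this sub-section and the next one, the hypotheses of Theorem \ref{thmA} are in force.
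Observe that $H\not\equiv0$ by \eqref{hypf}. Define
\begin{equation}\label{EIW}
E(\rho):=\exp\int_0^\rho\beta,\qquad I(\rho):=\int_{B_\rho}\frac{H(y)}{E(|y|)}\,dy,\qquad
\cW(\rho):=\rho^{1-N}E(\rho)I(\rho),
\end{equation}
so that \eqref{W} reads $\int_1^\infty\alpha^{-1}(\cW)<+\infty$. We need slowly varying
substitutes for $I$ and $\{b_j\}$. For $\rho\ge0$, put
\begin{gather*}
J(\rho):=\int_{\R^N}\frac{H(y)}{E(|y|)}\,\frac{\jb{\rho}^N}{\jb{\rho}^N+\jb{y}^N}\,dy,\qquad
d(\rho):=\sum_{j\ge0}b_j\min\Big\{\frac{2^j}{\jb{\rho}},\frac{\jb{\rho}}{2^j}\Big\},\\
P(\rho):=N\int_{\R^N}\frac{H(y)}{E(|y|)}\,
\frac{\jb{\rho}^N\jb{y}^N}{(\jb{\rho}^N+\jb{y}^N)^2}\,dy .
\end{gather*}
Clearly $d\le\sum b_j$ and $\int_0^\infty d(\rho)\jb{\rho}^{-1}d\rho\le2\sum b_j$.

\begin{lemma}\label{Jlemma}
The function $J$ is finite and of class $C^1$, $\jb{\rho}J'=P>0$, and
\[
\int_0^{+\infty}\alpha^{-1}\big(\jb{\rho}^{1-N}E(\rho)J(\rho)\big)\,d\rho<+\infty .
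\]
\end{lemma}

\begin{proof}
Let $s:=\jb{\rho}$. Splitting $\R^N$ into $B_s$ and dyadic annuli gives
$J(\rho)\le2^N\sum_{j\ge0}2^{-jN}I(2^js)$. Since $E$ is non-decreasing,
\[
s^{1-N}E(\rho)J(\rho)\le2^N\sum_{j\ge0}2^{-j}\cW(2^js)\le2^{N+1}\sup_{j\ge0}\cW(2^js).
\]
By \eqref{doubling}, the integral in the statement does not exceed
\[
c\sum_{j\ge0}\int_1^{+\infty}\alpha^{-1}(\cW(2^js))\,ds
\le c\sum_{j\ge0}2^{-j}\int_1^{+\infty}\alpha^{-1}(\cW)<+\infty .
\]
So the monotone function $J$ is finite everywhere. The rest follows by dominated convergence.
\end{proof}

Fix $\tau>\ell$ and $\epsilon\in(0,1/4]$. Set $\Gamma_\tau:=1+\Gamma(\tau)$,
$\delta:=\epsilon^{1-N/\sigma}$, and
\begin{gather*}
Z(\rho):=\frac{\Gamma_\tau}{\delta\epsilon^N}\,\jb{\rho}^{1-N}E(\rho)J(\rho)
\exp\Big(\frac1\epsilon\int_0^\rho\frac{d(t)}{\jb{t}}\,dt\Big),\\
S(\rho):=\frac{Z(\rho)}{\jb{\rho}}\Big(\frac{P(\rho)}{J(\rho)}+\frac{d(\rho)}\epsilon\Big),
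\qquad\Psi(x):=\int_{|x|}^{+\infty}\alpha^{-1}(Z(\rho))\,d\rho .
\end{gather*}
The exponential factor is bounded. Hence, by Lemma \ref{Jlemma} and \eqref{doubling}, $\Psi$
is positive, locally Lipschitz, and tends to zero at infinity. The field
$a(\nabla\Psi)=-Z(|x|)x/|x|$ lies in $W^{1,1}_\loc(\R^N)$ because $N\ge2$, and
\begin{equation}\label{surplus}
-\Div a(\nabla\Psi)=Z'+\frac{N-1}{|x|}Z\ge Z'+\frac{N-1}{\jb{x}}Z=\beta Z+S .
\end{equation}

For $x\in\R^N$ let $R_x:=\epsilon\jb{x}$, $Q_x:=B_{R_x}(x)$, and $2Q_x:=B_{2R_x}(x)$. We
stress that constants $c$ are independent of $\epsilon$, $\tau$, $x$, and $n$.

\begin{lemma}\label{averages}
For $y\in2Q_x$, the ratios $Z(y)/Z(x)$, $S(y)/S(x)$, and $R_y/R_x$ lie in $[c^{-1},c]$.
Moreover,
\begin{gather}
R_x^{1-N/\sigma}\|b\|_{L^\sigma(2Q_x)}\le c\,\delta\,d(x),\qquad
d(x)Z(x)R_x^{N-1}\le S(x)R_x^N,\label{bav}\\
\int_{2Q_x}(\Gamma_\tau H+bZ)\le c\,\delta\,S(x)R_x^N.\label{Hav}
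\end{gather}
\end{lemma}

\begin{proof}
If $y\in2Q_x$, then $\jb{x}/2\le\jb{y}\le2\jb{x}$. Between $|x|$ and $|y|$, the functions
$E$, $J$, $P$, $d$ thus change at most by the factors $2^\Lambda$, $2^N$, $2^N$, $2$. Also,
\[
\frac1\epsilon\Big|\int_{|x|}^{|y|}\frac{d(t)}{\jb{t}}\,dt\Big|
\le\frac1\epsilon\cdot2\epsilon\jb{x}\cdot\frac{2\sum b_j}{\jb{x}}=4\sum b_j .
\]
This proves the first assertion. The ball $2Q_x$ meets $\{2^j\le\jb{y}<2^{j+1}\}$ only if
$\jb{x}/4\le2^j\le2\jb{x}$, which gives the first inequality in \eqref{bav}. The second one
is the bound $S(x)\ge Z(x)d(x)/R_x$. Together with H\"older's inequality, they control the
term $bZ$ in \eqref{Hav}. Finally, the kernel defining $P(x)$ is at least $c^{-1}$ on $2Q_x$,
so $\int_{2Q_x}H\le cE(x)P(x)$, while $S(x)R_x^N\ge\Gamma_\tau E(x)P(x)/\delta$.
\end{proof}

The next lemma replaces the pointwise comparison with a super-solution.

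\begin{lemma}\label{key}
There is $\epsilon_0\in(0,1/4]$ with the following property. Let $\epsilon\le\epsilon_0$,
$n\in\N$, and $w:=u_n-\tau-\Psi$. Then, for all $x\in\R^N$ and $t>0$,
\begin{gather}
|Q_x\cap\{w>0\}|\le\min\{c\,\delta,1/2\}\,|Q_x|,\label{density}\\
\int_{Q_x\cap\{0<w<t\}}\alpha_{G_x}(|\nabla w|)|\nabla w|\le c\,t\,S(x)R_x^N,
\qquad G_x:=\alpha^{-1}(Z(x)).\label{truncenergy}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the inequality for $w$.}
The set $\{w\ge0\}$ is a compact subset of $B_n$, on which $u_n>\tau$. Put
$V:=a(\nabla u_n)-a(\nabla\Psi)$. We have $|a(\nabla u_n)|\le Z+|V|$ and
$m|\nabla\Psi|^{p-1}\le Z$. So, on $\{w>0\}$,
\[
F_n(\cdot,u_n,\nabla u_n)\le\Gamma_\tau H+\beta Z+\beta|V|+c\,bZ+c\,b|\nabla w|^{p-1}.
\]
Subtracting \eqref{surplus} from \eqref{Pn}, the term $\beta Z$ cancels and we get
\begin{equation}\label{wineq}
\int V\cdot\nabla\phi+\int S\phi\le
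\int\big(\Gamma_\tau H+c\,bZ+\beta|V|+c\,b|\nabla w|^{p-1}\big)\phi
\end{equation}
for every Lipschitz function $\phi\ge0$ vanishing on $\{w\le0\}$. For $t\ge0$, define
\[
e(y):=\frac{|V(y)|}{R_y}+b(y)|\nabla w(y)|^{p-1},\qquad
X(t):=\sup_{x\in\R^N}\frac1{S(x)R_x^N}\int_{Q_x\cap\{w>t\}}e .
\]
The points $x$ such that $Q_x$ meets $B_n$ form a bounded set, where $S(x)R_x^N$ is bounded
away from zero. Moreover $e\in L^1(B_n)$, and $e=0$ a.e.\ on each level set of $w$. Hence $X$
is finite and continuous. It vanishes for large $t$, since $u_n$ is bounded.

\smallskip\noindent
\emph{Step 2: the flux controls the density.}
Fix $x$ and $t\ge0$, and write $Q,R,G$ for $Q_x,R_x,G_x$. The ball $2Q$ is covered by at most
$c$ balls $Q_y$ with $y\in2Q$. By Lemma \ref{averages},
\[
\int_{2Q\cap\{w>t\}}e\le cX(t)S(x)R^N .
\]
Take $\psi\in C_c^\infty(2Q)$ with $\chi_Q\le\psi\le1$ and $|\nabla\psi|\le2/R$. Then
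$(\beta+|\nabla\psi|)|V|\le c\,e$. For $t\le t'<t''$, we choose $\phi=\psi\,T_{t',t''}(w)$ in
\eqref{wineq}. Recall that $V\cdot\nabla w\ge0$. By Lemma \ref{averages} and
\eqref{doubling}, $|\nabla\Psi|/G\in[c^{-1},c]$ in $Q$, so \eqref{shift} applies there. Using
also \eqref{Hav}, we find
\begin{equation}\label{master}
\frac1{t''-t'}\int_{Q\cap\{t'<w<t''\}}\alpha_G(|\nabla w|)|\nabla w|
+S(x)\,|Q\cap\{w\ge t''\}|\le\cM,
\end{equation}
where $\cM:=c(\delta+X(t))S(x)R^N$. Taking $t'=t$ and $t''\searrow t$ gives
\begin{equation}\label{dens2}
|Q\cap\{w>t\}|\le c(\delta+X(t))|Q| .
\end{equation}

\smallskip\noindent
\emph{Step 3: the density controls the flux.}
Suppose that $\delta+X(t)\le1$ and that the right-hand side of \eqref{dens2} is at most
$|Q|/2$. By \eqref{master}, Lemma \ref{flux} applies to $z=(w-t)_+$. From \eqref{shift},
\eqref{flux1}, \eqref{flux2}, \eqref{dens2}, \eqref{bav}, and $d\le c$ we infer
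\begin{align*}
\int_{Q\cap\{w>t\}}e
&\le c\,\cM(\delta+X(t))^{1/N}+c\big(\cM+Z(x)R^{N-1}\big)\delta\,d(x)\\
&\le c\big[(\delta+X(t))^{1+1/N}+\delta\big]S(x)R^N .
\end{align*}
As $x$ is arbitrary, there is a constant $c_*\ge1$, of the same type as $c$, such that
\begin{equation}\label{bootstrap}
\delta+X(t)\le1/c_*\quad\Longrightarrow\quad X(t)\le c_*\big[(\delta+X(t))^{1+1/N}+\delta\big].
\end{equation}
We take $c_*$ at least twice the constant in \eqref{dens2}.

\smallskip\noindent
\emph{Step 4: lowering the level.}
Choose $\epsilon_0$ so that $(1+2c_*)\delta\le1/c_*$ and $((1+2c_*)\delta)^{1+1/N}<\delta$
whenever $\epsilon\le\epsilon_0$. By \eqref{bootstrap}, $X$ never takes the value
$2c_*\delta$. Being continuous and eventually zero, it satisfies $X(0)<2c_*\delta$. Now
\eqref{dens2} and \eqref{master}, with $t=t'=0$, give \eqref{density} and \eqref{truncenergy}.
\end{proof}

\subsection{Generalized solution to problem \eqref{prob}}

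\begin{lemma}\label{energy}
The sequence $\{u_n\}$ is bounded in $W^{1,p}_\loc(\R^N)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{key} with $\tau=\ell+1$ and $\epsilon=\epsilon_0$, and fix $x$. By
\eqref{density}, Poincar\'e's inequality applies to $\min\{w_+,t\}$ in $Q_x$. With
\eqref{coerc} and \eqref{truncenergy}, it gives $t^p|Q_x\cap\{w>t\}|\le C(1+t)$ for all $t>0$.
Hence, setting $\kappa:=(p-1)/2$, the sequence $\{u_n^\kappa\}$ is bounded in $L^1_\loc(\R^N)$.

Fix $R>0$ and $\psi\in C^\infty_c(B_{2R})$ with $\chi_{B_R}\le\psi\le1$. All norms below are
taken on $B_{2R}$. Since $\sigma>\max\{N,p\}$, there are finite $s,\lambda>1$ such that
\[
W^{1,p}_0(B_{2R})\hookrightarrow L^s(B_{2R}),\qquad
\frac1\sigma+\frac1s+\frac1{\lambda\kappa}\le\frac1p .
\]
Let $v:=u_n\psi^\lambda$. For large $n$, Lemma \ref{below} and $\gamma\ge1$ give
$u_n\Gamma(u_n)\le C$ in $B_{2R}$. Testing \eqref{Pn} with $u_n\psi^{\lambda p}$, we thus obtain
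\[
m\int|\nabla u_n|^p\psi^{\lambda p}\le
C\int(1+b)(1+|\nabla u_n|^{p-1})u_n\psi^{\lambda p-1}+C\|h\|_1+\int h_0v .
\]
The last integral is at most $C\|\nabla v\|_p$. Writing
$\psi^{\lambda p-1}=\psi^{\lambda(p-1)}\psi^{\lambda-1}$ and using Young's inequality, we get
\[
\|\nabla v\|_p^p\le C\big(1+\|\nabla v\|_p+\|(1+b)u_n\psi^{\lambda-1}\|_p^p\big).
\]
Now $u_n\psi^{\lambda-1}=v^{1-1/\lambda}u_n^{1/\lambda}$, so H\"older's inequality gives
\[
\|(1+b)u_n\psi^{\lambda-1}\|_p\le
C\|1+b\|_\sigma\|v\|_s^{1-1/\lambda}\|u_n^\kappa\|_1^{1/(\lambda\kappa)}
\le C\|\nabla v\|_p^{1-1/\lambda}.
\]
Therefore $\|\nabla v\|_p\le C$. Since $v=u_n$ in $B_R$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $g(\cdot,\nabla u_n)\le h_0+C(1+b)(1+|\nabla u_n|^{p-1})$, with $b\in L^p_\loc(\R^N)$.
By Lemma \ref{energy} and H\"older's inequality, this sequence is locally equi-integrable.
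Lemma \ref{limitlemma} yields a generalized solution $u\ge\ell$.

Let $t>\tau>\ell$ and $\epsilon\le\epsilon_0$. Notice that $u_n$ and $u$ do not depend on
$\tau$ or $\epsilon$. By \eqref{density} and Fatou's lemma,
$|Q_x\cap\{u>\tau+\Psi\}|\le c\delta|Q_x|$ for every $x$. For $R\ge1$, Vitali's covering lemma
gives balls $Q_{x_i}$ covering $B_R$ with $\sum_i|Q_{x_i}|\le5^N|B_{2R}|$. Since $\Psi$
vanishes at infinity,
\[
\limsup_{R\to+\infty}\frac{|B_R\cap\{u>t\}|}{|B_R|}\le c\,\delta .
\]
Letting $\epsilon\to0^+$ proves \eqref{limit}.

Finally, let $b=0$ and let $H$ be radial and locally bounded. For $\tau>\ell$, set
\[
Z_0(\rho):=\Gamma_\tau\jb{\rho}^{1-N}E(\rho)
\Big(1+\int_0^\rho\jb{t}^{N-1}\frac{H(t)}{E(t)}\,dt\Big),\qquad
\Psi_0(x):=\int_{|x|}^{+\infty}\alpha^{-1}(Z_0).
\]
For large $\rho$ one has $Z_0\le C\cW$, so $\Psi_0$ is finite and vanishes at infinity. As in
\eqref{surplus}, $-\Div a(\nabla\Psi_0)\ge\beta Z_0+\Gamma_\tau H$. With $\Psi_0$ in place of
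$\Psi$, inequality \eqref{wineq} becomes $\int V\cdot\nabla\phi\le\int\beta|V|\phi$. On $B_n$,
$|\nabla\Psi_0|$ lies between two positive constants. Choosing $\phi=T_{t,t'}(w)$ and using
\eqref{shift} with $G=1$, we see that Lemma \ref{comparison} applies to $w_+$. Hence
$u_n\le\tau+\Psi_0$, and so $\ell\le u\le\tau+\Psi_0$. As $\tau>\ell$ is arbitrary,
$u(x)\to\ell$.
\end{proof}

\begin{rmk}
The bound $\Gamma(s)\le s^{-\gamma}$ was used only in Lemma \ref{energy}. If
$h\in L^{\eta_0}_\loc(\R^N)$, the term $\Gamma(\omega_{2R})h$ can be treated there like $h_0$.
In that case Theorem \ref{thmA} holds for every positive non-increasing $\Gamma$, including
weakly singular ones.
\end{rmk}

\subsection{Necessity of the condition at infinity}

\begin{lemma}\label{necessity}
Assume ${\rm(H_a)}$, let $H,\Gamma,\beta$ be as in Theorem \ref{thmB}, and let
$\Phi:[0,+\infty)\to[0,+\infty)$ be locally Lipschitz in $(0,+\infty)$. Suppose that
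\[
f(x,s)+g(x,\xi)\ge H(x)\Gamma(s)+\beta(|x|)\Phi(|\xi|)
\]
and that \eqref{prob} has a generalized solution. Then there exist $\epsilon>0$ and
$\rho_1>1$ such that $\int_1^\infty\alpha^{-1}(Z)<+\infty$ for every positive, locally
absolutely continuous function $Z$ on $[1,+\infty)$ satisfying
\begin{equation}\label{ode}
Z\le\epsilon\ \mbox{ in }[1,\rho_1],\qquad
Z'+\frac{N-1}\rho Z\le\epsilon H+\beta\,\Phi(\alpha^{-1}(Z))\ \mbox{ a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a solution. By mollification, bounded $W^{1,p}$ functions with compact support are
admissible test functions. Put $\underline u(\rho):=\essinf_{B_\rho}u>0$ and
$\ell:=\essinf_{\R^N}u$. Pick $R_0>1$ such that $H\not\equiv0$ in $B_{R_0}$, and let $z>0$ be
given by Proposition \ref{dirichlet} in $B_{R_0}$ with $F=\min\{1,H\Gamma(u)\}$. Testing with
$(z+\ell-u)_+$ shows that $u\ge\ell+z$, so $\underline u(1)>\ell$. Hence
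$\underline u(\rho_1)<\underline u(1)$ for some $\rho_1>1$. Choose $\epsilon>0$ with
\[
\epsilon\le\Gamma(\underline u(1)),\qquad
(\rho_1-1)\alpha^{-1}(\epsilon)<\underline u(1)-\underline u(\rho_1).
\]

Suppose that $Z$ satisfies \eqref{ode} and $\int_1^\infty\alpha^{-1}(Z)=+\infty$. Define
\[
v(x):=\underline u(1)-\int_1^{\max\{1,|x|\}}\alpha^{-1}(Z).
\]
Then $v(\rho_1)>\underline u(\rho_1)$ and $v(R)=0$ for some $R>\rho_1$. The bounded function
$w:=(v-u)_+$ vanishes outside $\Omega:=B_R\setminus\overline B_1$, so it belongs to
$W^{1,p}_0(\Omega)$. On $\{w>0\}$ we have $\Gamma(u)\ge\epsilon$. In $\Omega$,
$-\Div a(\nabla v)\le\epsilon H+\beta\Phi(|\nabla v|)$ by \eqref{ode}. Hence, for
$\phi=T_{t,t'}(w)$ with $0\le t<t'$,
\[
\int_\Omega(a(\nabla v)-a(\nabla u))\cdot\nabla\phi\le
\int_\Omega\beta\big[\Phi(|\nabla v|)-\Phi(|\nabla u|)\big]\phi .
\]
In $\Omega$, $|\nabla v|$ lies between two positive constants. As $\Phi$ is non-negative and
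locally Lipschitz, on $\{w>0\}$ the bracket is at most
$C\min\{1,|\nabla w|\}\le C\alpha_1(|\nabla w|)$. By \eqref{shift} and Lemma \ref{comparison},
$w=0$. Thus $\underline u(\rho_1)\ge v(\rho_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
With the notation \eqref{EIW}, the function $Z:=t\rho^{1-N}E(1+I)$ solves
$Z'+\frac{N-1}\rho Z=\beta Z+t|\partial B_1|H$, where $|\partial B_1|$ is the area of the unit
sphere. For small $t>0$ it satisfies \eqref{ode} with $\Phi=\alpha$. Since $\cW\le Z/t$,
Lemma \ref{necessity} and \eqref{doubling} give \eqref{W}.
\end{proof}

\subsection{Convection up to natural growth}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use the same solutions $u_n$ of \eqref{Pn}.

\smallskip\noindent
\emph{Step 1: there is $T>\ell$, independent of $n$, such that}
\begin{equation}\label{high}
\int_{\{u_n>T\}}|\nabla u_n|^p\le C .
\end{equation}

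\emph{Case $r=p-1$.} Here $\theta>N$, so $k\in L^N(\R^N)$. Put $T:=\ell+1$ and
$\delta:=m/(2c_S)$, where $c_S$ is the constant in $\|v\|_{p^*}\le c_S\|\nabla v\|_p$. The
function $t\mapsto\int_{\{u_n>t,\,\nabla u_n\ne0\}}k^N$ is continuous. So there are levels
$+\infty=t_0>t_1>\dots>t_{j_0}=T$, with $j_0\le1+(\|k\|_N/\delta)^N$, such that the $L^N$ norm
of $k$ on each set $\{t_i<u_n<t_{i-1},\ \nabla u_n\neq0\}$ is at most $\delta$. Test
\eqref{Pn} with $v_i:=\min\{(u_n-t_i)_+,t_{i-1}-t_i\}$. Since $\Gamma(u_n)v_i\le1$,
\[
m\|\nabla v_i\|_p^p\le\|h\|_1+\frac m2\|\nabla v_i\|_p\sum_{j\le i}\|\nabla v_j\|_p^{p-1}.
\]
We absorb the term $j=i$, and induction on $i$ gives \eqref{high}.

\emph{Case $p-1<r<p$.} Decreasing $\eta$ if necessary, we may assume that $1\le\eta<N/p$ and
\eqref{exponents} still holds. Define $s\ge\gamma$, $\lambda\ge1$, and $\theta_0$ by
\[
\frac{N-p}{s+p-1}=\frac{N/\eta-p}{\gamma+p-1},\qquad\lambda:=\frac{s+p-1}p,\qquad
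\frac N{\theta_0}:=p-r-\frac{(r-p+1)(N-p)}{s+p-1}.
\]
By \eqref{exponents}, $N<\theta_0<\theta$, so $k\in L^{\theta_0}(\R^N)$. Moreover,
$s-(\lambda-1)r=\lambda(p-r)+r-p+1>0$ and
\begin{equation}\label{holder}
\frac1\eta+\frac{s-\gamma}{\lambda p^*}=1,\qquad
\frac1{\theta_0}+\frac rp+\frac{s-(\lambda-1)r}{\lambda p^*}=1 .
\end{equation}
For $t\ge\ell+1$, let $z:=(u_n-t)_+$ and $Y(t):=\|\nabla z^\lambda\|_p$. Test \eqref{Pn} with
$z^s$. The left-hand side is at least $ms\lambda^{-p}Y^p$. By \eqref{holder} and the H\"older
and Sobolev inequalities, for any $L>0$ we have
\begin{align*}
\int k|\nabla u_n|^rz^s&=\lambda^{-r}\int k|\nabla z^\lambda|^rz^{s-(\lambda-1)r}
\le CY^{p+(r-p+1)/\lambda},\\
\int_{\{z>0\}}hu_n^{-\gamma}z^s&\le
C\|h\chi_{\{h>L\}}\|_\eta\,Y^{(s-\gamma)/\lambda}+C_L\,t^{-\gamma}Y^{s/\lambda},
\end{align*}
with constants independent of $t$. In the last term we used
$h\chi_{\{h\le L\}}\in L^1\cap L^\infty$. Since $s/\lambda<p$, it follows that
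\[
Y(t)^p\le\vartheta(t)(1+Y(t)^p)+C_0Y(t)^{p+(r-p+1)/\lambda},
\]
where $\vartheta$ and $C_0$ do not depend on $n$, and $\vartheta(t)\to0$ as $t\to+\infty$. Fix
$Y_0\in(0,1)$ with $C_0Y_0^{(r-p+1)/\lambda}\le1/2$, and $t_0\ge\ell+1$ with
$\vartheta<Y_0^p/4$ on $[t_0,+\infty)$. Then $Y(t)\ne Y_0$ for $t\ge t_0$. As $Y$ is
continuous and eventually zero, $Y(t_0)<1$. This gives \eqref{high} with $T:=t_0+1$.

\emph{Case $r=p$.} Put $\kappa:=1+4\|k\|_\infty/m$ and $v:=e^{\kappa(u_n-t)_+}-1$, with
$t\ge\ell+1$. Testing \eqref{Pn} with $v(1+v)^{p-1}$ yields
\[
(m\kappa-\|k\|_\infty)\kappa^{-p}\|\nabla v\|_p^p\le t^{-\gamma}\int h(1+v)^p
\le c\,t^{-\gamma}\big(\|h\|_1+\|h\|_{N/p}\|\nabla v\|_p^p\big).
\]
For $t=T$ large enough, $\|\nabla v\|_p\le1$. This proves \eqref{high}, and also
\begin{equation}\label{tail}
\int_{\{u_n\ge L\}}|\nabla u_n|^p\le e^{-p\kappa(L-T)}\qquad\forall L>T.
\end{equation}

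\smallskip\noindent
\emph{Step 2: lower levels.}
In all cases $k|\xi|^r\le K|\xi|^p+k_0$ with $k_0\in L^1(\R^N)$. Indeed, we take $K=1$ and
$k_0=k^{p/(p-r)}$ if $r<p$ (note that $1<p/(p-r)<\theta$), and $K=\|k\|_\infty$, $k_0=0$ if
$r=p$. Let $t\in[\ell,T)$ with $t>0$. Put $z:=\min\{(u_n-t)_+,T-t\}$ and $A:=(K+1)/m$, and test
\eqref{Pn} with $e^{Az}-1$. After absorbing $K\int_{\{t<u_n<T\}}e^{Az}|\nabla u_n|^p$, we get
\[
\int_{\{t<u_n<T\}}|\nabla u_n|^p\le
e^{AT}\Big(\Gamma(t)\|h\|_1+\|k_0\|_1+K\int_{\{u_n>T\}}|\nabla u_n|^p\Big).
\]
By \eqref{high}, $\{(u_n-t)_+\}$ is bounded in $\mathcal D^{1,p}_0(\R^N)$ for every positive
$t\ge\ell$. Taking $t=\omega_R$ from Lemma \ref{below}, we see that $\{u_n\}$ is bounded in
$W^{1,p}(B_R)$. The first part of Lemma \ref{limitlemma} gives a limit $u\ge\ell$, and
$(u-t)_+\in\mathcal D^{1,p}_0(\R^N)$ for all $t>\ell$.

\smallskip\noindent
\emph{Step 3: equi-integrability.}
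It remains to check that $\{k|\nabla u_n|^r\}$ is locally equi-integrable. For $r<p$ this
follows from H\"older's inequality, since $k\in L^{p/(p-r)}(\R^N)$. Let $r=p$, and set
$z_n:=u_n-u$ and $D_n:=(a(\nabla u_n)-a(\nabla u))\cdot\nabla z_n\ge0$. By ${\rm(H_a)}$ and
Young's inequality,
\begin{equation}\label{Dn}
m|\nabla u_n|^p\le2D_n+c(1+|\nabla u|^p),\qquad D_n\le c(1+|\nabla u_n|^p+|\nabla u|^p).
\end{equation}
Hence it suffices to prove that $D_n\to0$ in $L^1_\loc(\R^N)$.

Fix $L>T$ and $\psi\in C^\infty_c(\R^N)$ with $0\le\psi\le1$. Define $\Theta(z):=z$ for
$z\le0$ and $\Theta(z):=(e^{\kappa\min\{z,L\}}-1)/\kappa$ for $z>0$. Then $\Theta(z_n)\to0$ in
$L^p_\loc$ and $\nabla z_n\rightharpoonup0$ in $L^p_\loc$, while $\Theta(z_n)_+\to0$ and
$\Theta'(z_n)\to1$ a.e.\ and boundedly. Testing \eqref{Pn} with $\psi\Theta(z_n)$ and using
$F_n\ge0$ and Lemma \ref{below}, we obtain, as $n\to\infty$,
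\[
\int\psi\,\Theta'(z_n)D_n\le K\int\psi|\nabla u_n|^p\Theta(z_n)_++o(1).
\]
On $\{z_n<L\}$ we use \eqref{Dn} and $\Theta_+\le\Theta'/\kappa$. On
$\{z_n\ge L\}\subseteq\{u_n\ge L\}$ we use \eqref{tail}. The right-hand side is then at most
\[
\frac{2K}{m\kappa}\int\psi\,\Theta'(z_n)D_n+Ke^{\kappa L-p\kappa(L-T)}+o(1).
\]
Here $2K/(m\kappa)\le1/2$, and $\Theta'(z_n)\ge1$ on $\{z_n<L\}$. Furthermore, \eqref{Dn} and
\eqref{tail} give $\int_{\{z_n\ge L\}}\psi D_n\le ce^{-p\kappa(L-T)}+o(1)$. Altogether,
\[
\limsup_{n\to\infty}\int\psi D_n\le Ce^{-(p-1)\kappa L},
\]
with $C$ independent of $L$. We let $L\to+\infty$ and conclude by Lemma \ref{limitlemma}.
\end{proof}

\subsection{Summable weights and power weights}

\begin{proof}[Proof of Corollary \ref{corA}]
The inequality in \eqref{GGhyp} reads $N/\theta<1-N(r-p+1)/p$, which forces $r<p$. If
$r\ge p-1$, it is \eqref{exponents} for $\eta=\gamma=1$. It thus implies \eqref{exponents} for
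$\eta=1$ and any $\gamma\ge1$, and Theorem \ref{thmC} applies.

Let $r<p-1$. Set $\lambda:=r/(p-1)\in[0,1)$ and $\mu:=(N-p)/p'$, and for $\sigma>N$ define
\[
\frac1{\theta_1}:=\frac\lambda\sigma+\frac{1-\lambda}{(p^*)'},\qquad
b:=\jb{x}^{-(1-\lambda)\mu}k^{\theta_1/\sigma},\qquad
h_0:=\jb{x}^{\lambda\mu}k^{\theta_1/(p^*)'}.
\]
Then $k|\xi|^r=(b|\xi|^{p-1})^\lambda h_0^{1-\lambda}\le b|\xi|^{p-1}+h_0$. As
$\sigma\searrow N$ we have $1/\theta_1\to1/(p^*)'-r/p$. So we can fix $\sigma$ with
$1<\theta_1<\theta$ and $1-N/\sigma<(1-\lambda)\mu$. Then $k\in L^{\theta_1}(\R^N)$, the $b_j$
decay geometrically, and \eqref{hypg} holds with $\beta=0$. For $\rho\ge1$, H\"older's
inequality gives
\[
\int_{B_\rho}H\le C\rho^{\lambda\mu+N/p^*}=C\rho^{N-p-(1-\lambda)\mu}.
\]
Since $\alpha^{-1}(t)\le(t/m)^{1/(p-1)}$, condition \eqref{W} follows and Theorem \ref{thmA}
applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
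Here $\alpha^{-1}(t)$ is comparable to $t^{1/(q-1)}$ for $t\le1$.

(i) Take $H=\jb{x}^{-\mu}$ and $\beta=\kappa/\jb{\rho}$. For large $\rho$, $\cW(\rho)$ is
comparable to $\rho^{1-\min\{\mu,N-\kappa\}}$, with an extra factor $\log\rho$ if
$\mu=N-\kappa$. So \eqref{W} holds exactly when $\min\{\mu,N-\kappa\}>q$. Theorems \ref{thmA}
and \ref{thmB} give the claim.

(ii) Suppose that the three conditions hold, and put $\kappa:=(N-q)/2$. By Young's inequality,
\[
\jb{x}^{-\nu}|\xi|^r\le\kappa\jb{x}^{-1}|\xi|^{q-1}+C\jb{x}^{-\mu'},\qquad
\mu':=\frac{\nu(q-1)-r}{q-1-r}>q .
\]
Theorem \ref{thmA} applies by the computation in (i).

Conversely, let a solution exist. Theorem \ref{thmB} with $\beta=0$ gives $q<N$ and $\mu>q$.
Assume $\nu\le q-r$, and let $Z:=t\rho^{1-q}$ with $t\in(0,1)$. For $\rho\ge1$,
\[
Z'+\frac{N-1}\rho Z=(N-q)t\rho^{-q},\qquad
\jb{\rho}^{-\nu}\alpha^{-1}(Z)^r\ge C^{-1}t^{r/(q-1)}\rho^{-q},
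\]
with $C$ independent of $t$. As $r<q-1$, condition \eqref{ode} holds for small $t$, with
$\beta=\jb{\rho}^{-\nu}$ and $\Phi(s)=s^r$. But $\int_1^\infty\alpha^{-1}(Z)=+\infty$, which
contradicts Lemma \ref{necessity}.
\end{proof}

\appendix
\renewcommand{\thesection}{\Roman{section}}
\section{The differential operator}

We verify \eqref{shift}; cf.\ \cite{DE}. For $y\ne0$, the symmetric matrix $\nabla a(y)$ has
eigenvalues $a_0(|y|)$ and $a_0(|y|)+|y|a_0'(|y|)$. By ${\rm(H_a)}$, both are comparable to
$a_0(|y|)$. Put $T:=|\xi|+|\zeta|$. Since $a_0(T)$ is comparable to $a_0(G+|\zeta|)$ and
\[
a(\xi+\zeta)-a(\xi)=\int_0^1\nabla a(\xi+t\zeta)\zeta\,dt,
\]
it is enough to show that $\int_0^1a_0(|\xi+t\zeta|)\,dt$ is comparable to $a_0(T)$.
Integrating the second condition in ${\rm(H_a)}$ gives
\[
(s/T)^{\max\{s_a,0\}}\le\frac{a_0(s)}{a_0(T)}\le(s/T)^{\min\{i_a,0\}}\qquad\mbox{for }0<s\le T.
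\]
If $|\zeta|\le|\xi|/2$, then $T/3\le|\xi+t\zeta|\le T$ for $t\in[0,1]$, and we are done.
Otherwise $|\zeta|\ge T/3$, so $|t-t_0|T/3\le|\xi+t\zeta|\le T$ with $t_0:=|\xi|/|\zeta|$. The
claim follows by integration in $t$, because $i_a>-1$.

\end{document}
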